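\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

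\title{\bfseries The logarithmic Schrödinger equation with spatial white noise for $d\le3$: square integrable data and sharp propagation of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the renormalized logarithmic Schrödinger equation with a white noise potential on $\R^d$, $d\le3$, is almost surely unconditionally globally well-posed in $L^2$. For $0<s\le2$, the Sobolev space of order $s$ of the Anderson Hamiltonian is propagated without loss under the weight $(\log\log|x|)^{s/2}$, and under no weight of smaller order. For polynomially decaying data in dimensions two and three, propagation holds exactly for $s<4-d/2$.
\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem for
\begin{equation}\tag{SlogNLS}\label{S}
i\partial_tu=\Delta u+\xi u+\lambda u\log|u|^2
\end{equation}
on $\R^d$, where $\xi$ is a real spatial white noise, $\lambda\neq0$ has either sign, and $d\le3$, which is the whole subcritical range. For $d\ge2$ the equation has to be renormalized: $\xi$ is replaced by $\xi_\eps-c_\eps$, with $\xi_\eps$ a mollification and $c_\eps$ a diverging constant. Power nonlinearities were first treated on the two-dimensional torus by Debussche and Weber \cite{DW}, through the exponential transform $v=e^Xu$ of Hairer and Labbé \cite{HL}, and then on the plane in \cite{DM,DLTV}. A second approach, started in \cite{GUZ}, goes through the Anderson Hamiltonian
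\[
H=\lim_{\eps\to0}\,(\Delta+\xi_\eps-c_\eps),
\]
whose quadratic form is described in \cite{MvZ,MO}. On the full space this operator was constructed in \cite{HsL,Ueki}, and its spectrum is $\R$. We write $\CD^s$ for the domain of $|H|^{s/2}$.

\medskip

Equation \eqref{S} was solved for $d\le2$ by Chauleur and Mouzard \cite{CM}. Their main theorem concerns the plane and prepared data $u_0=e^{-X}v_0$, with $v_0$ in a polynomially weighted Sobolev space of order two. It gives a global solution, which is unique in weighted spaces of smaller order, so that the space of data is not shown to be propagated. For power and Hartree nonlinearities, Mouzard and Zachhuber \cite{MZ} recently removed such losses at the energy level and reached $\R^3$, still with polynomial weights. For the logarithmic equation without potential, the theory goes back to Cazenave and Haraux \cite{CH}. We refer to \cite{CG,HO} for Sobolev data, to \cite{CHO,Hay} for existence and uniqueness at low regularity, and to \cite{ChF} for higher regularity.

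\medskip

We first remove the assumptions of regularity, decay and preparation, and include dimension three. Almost surely, every $u_0\in L^2(\R^d)$ gives a global solution of \eqref{S}. It is unique among all weak solutions in $L^\infty_\loc(\R,L^2)$, it is a Lipschitz function of $u_0$, and it is the limit of the solutions with mollified noise (Theorem \ref{T1}).

The natural next statement would be that the flow preserves the spaces $\CD^s$, as the linear flow does. This is false, and we determine what holds in its place. For $0<s\le2$ the flow preserves
\[
\big\{u\in\CD^s:\ \big(\log\log(e^e+|x|)\big)^{s/2}u\in L^2\big\}
\]
(Theorem \ref{T2}). With any weight of smaller order, a generic datum in $\CD^2$ gives a solution that lies outside $\CD^s$ at every time $t\ne0$ (Theorem \ref{T4}). Above the domain there is a second threshold, of a local nature. For $d\in\{2,3\}$ and data with some polynomial decay, $\CD^s$ is propagated for all $s<4-\frac d2$ (Theorem \ref{T3}), whereas no nonzero solution stays in $\CD^{4-d/2}$ on a time interval (Theorem \ref{T5}). We do not determine the minimal decay for $s>2$, and on the line we only treat $s<3$.

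\medskip

The only input from singular SPDEs is the local convergence result of Matsuda and van Zuijlen \cite{MvZ}. From it we obtain an exponential transform with $X$ bounded and a remaining potential of size $\sqrt{\log|x|}$. A bounded transform was obtained in \cite{MZ} by another method; ours uses Gaussian isoperimetry, in the spirit of \cite{FO}. Uniqueness is proved by regularizing the solution, as in \cite{DL}. The commutator with $u\log|u|^2$ is of the type bounded by Rochberg and Weiss \cite{RW}, and the conclusion comes from the inequality of \cite{CH}. For regularity we differentiate in time, following Kato \cite{Kato}, after removing a slowly varying phase adapted to the solution. The double logarithm is the cost of this phase. It is optimal because the noise imitates the repulsive potential $\omega^2|x|^2$ on some ball at distance at most $\exp(e^{C\omega})$ from the origin, where the nonlinearity shifts the energy of an outgoing wave by about $\omega t$. This relies on a quantitative form of the support arguments of \cite{ChFr,HsL}. The logarithmic equation with a repulsive potential is studied in \cite{CS}.

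\medskip

Section \ref{SecF} introduces a deterministic class of operators and their Sobolev spaces. Section \ref{SecN} shows that the Anderson Hamiltonian belongs to this class and proves the support result. Section \ref{SecD} solves the equation in $L^2$ for any operator of the class. Section \ref{SecS} contains the well-posedness and propagation theorems for \eqref{S}, and Section \ref{SecL} the two optimality theorems.

\section{Functional spaces}\label{SecF}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $\CH^s$ and $\CC^\alpha$ for the usual Sobolev and Hölder spaces, and $L^2(w)=\{u:wu\in L^2\}$. We set $B_R=B(0,R)$, $Q_k=k+[-\frac12,\frac12)^d$ for $k\in\Z^d$, and
\[
\Lambda(x)=\log(e^e+|x|),\qquad\ell(x)=\log\Lambda(x).
\]

\begin{definition}
A pair on an open set consists of a real continuous function $X$ and a real function $V\in L^2_\loc$. We associate with it
\[
Du=e^{-X}\nabla(e^Xu),\qquad\CL v=e^{2X}\nabla\cdot(e^{-2X}\nabla v),\qquad Hu=e^{-X}\CL(e^Xu)+Vu,
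\]
and the form $\fa(u)=\|Du\|^2-\int V|u|^2$ on the compactly supported elements of $e^{-X}\CH^1$. Here $\CL v=f$ means that $v\in\CH^1_\loc$ and $\nabla\cdot(e^{-2X}\nabla v)=e^{-2X}f$. Two pairs are equivalent if they have the same form, and hence the same $H$.
\end{definition}

The pair $(0,V)$ gives $\Delta+V$. If $Hu\in L^2_\loc$ and $\theta$ is real, Lipschitz and compactly supported, then
\begin{equation}\label{cacc}
\fa(\theta u)=\|u\nabla\theta\|^2-\Re\langle Hu,\theta^2u\rangle.
\end{equation}
If $\nabla\theta$ and $\CL\theta$ are locally bounded and $F$ is smooth, then
\begin{equation}\label{leib}
H(\theta u)=\theta Hu+2\nabla\theta\cdot Du+u\CL\theta,\qquad\CL F(\theta)=F'(\theta)\CL\theta+F''(\theta)|\nabla\theta|^2.
\end{equation}

\begin{lemma}\label{equiv}
Two pairs $(X,V)$ and $(X',V')$ are equivalent if and only if $He^{-X'}=V'e^{-X'}$. This relation is preserved under limits in $L^\infty_\loc\times L^2_\loc$.
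\end{lemma}

\begin{proof}
The condition is necessary since $H'e^{-X'}=V'e^{-X'}$. It says that $\theta=e^{X-X'}$ solves $\CL\theta=(V'-V)\theta$. If it holds, then $\theta^{\pm1}\in\CH^1_\loc\cap L^\infty_\loc$, so the two form domains have the same bounded elements. The forms agree on these by the identity $|\nabla(\theta v)|^2=\theta^2|\nabla v|^2+\nabla\theta\cdot\nabla(\theta|v|^2)$. For supports in a fixed compact set, $\fa(u)+C\|u\|^2$ is comparable to $\|e^Xu\|_{\CH^1}^2$ because $d\le3$, and likewise for $\fa'$. Hence the forms are equal by density. Along convergent sequences of pairs, Caccioppoli's inequality bounds $\theta$ in $\CH^1_\loc$, so its equation passes to the limit.
\end{proof}

Assume from now on that $X\in\CC^\beta(\R^d)$ for some $\beta\in(0,1)$; in particular $X$ is bounded. Let $H_0\le0$ be the self-adjoint operator of the form $\|Du\|^2$ on $e^{-X}\CH^1$, and $G_\tau=(1-\tau H_0)^{-1}$. The kernel of $e^{t\CL}$ is a probability density bounded by $Ct^{-d/2}e^{-|x-y|^2/Ct}$, see \cite{Ar,SC}. Integrating in time gives, for $\tau\le1$,
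\begin{equation}\label{G}
\|G_\tau f\|_\infty\le C\min\Big(\|f\|_\infty,\ \tau^{-\frac34}\sup_k\|f\|_{L^2(Q_k)}\Big),\qquad\|G_\tau f-f\|_\infty\le C\tau^{\frac\beta2}\|f\|_{\CC^\beta}.
\end{equation}
Smooth cutoffs need not preserve the domain of $H$, so we replace them by the following ones.

\begin{lemma}\label{cut}
Let $f\in C_c^\infty$ be real and $\eta>0$. There is $\theta$, supported in the support of $f$ and nonnegative if $f$ is, such that $|\theta-f|\le\eta$ and $|\nabla\theta|+|\CL\theta|\le C$. The constant depends only on $\beta$, $\eta$ and bounds for $\|X\|_{\CC^\beta}$ and $\|f\|_{C^1}$.
\end{lemma}

\begin{proof}
By \eqref{G}, $b=e^XG_\tau(e^{-X}f)$ satisfies $|b-f|\le\eta/4$ for $\tau$ small. Since $\CL b=(b-f)/\tau$ is bounded, so is $\nabla b$ by the Schauder estimates \cite[Section 8.11]{GT}. Take $\theta=F(b)$, with $F$ smooth, nondecreasing, zero on $[-\eta/4,\eta/4]$ and such that $|F(r)-r|\le\eta/2$.
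\end{proof}

Apply the lemma to the translates of a bump function and divide by the sum. This gives a partition of unity $(\theta_k)_{k\in\Z^d}$ with $\theta_k\ge0$ supported in $B(k,2)$, $\theta_k\ge c>0$ on $Q_k$, and $|\nabla\theta_k|+|\CL\theta_k|\le C$. For any numbers $f_k$, the function $f=\sum f_k\theta_k$ then satisfies
\begin{equation}\label{interp}
|\nabla f(x)|+|\CL f(x)|\le C\max_{j,k\in B(x,2)}|f_j-f_k|.
\end{equation}
In particular, for $R$ large there is $\chi_R$ with values in $[0,1]$, equal to $1$ on $B_R$ and supported in $B_{2R}$, such that $|\nabla\chi_R|+|\CL\chi_R|\le C/R$.

\begin{definition}
A pair on $\R^d$ is admissible if $X\in\CC^\beta(\R^d)$ for some $\beta\in(0,1)$ and $\|V\|_{L^2(Q_k)}\le C\Lambda(k)^{1/2}$. We denote by $\CD_c$ the space of compactly supported $\phi\in e^{-X}\CH^1$ with $H\phi\in L^2$.
\end{definition}

Fix an admissible pair. The space $\CD_c$ depends only on the form, and it is dense in $L^2$ by Lemma \ref{cut}. The inequality $\|v\|_{L^4}^2\le C\|v\|_{L^2}^{1/2}\|v\|_{\CH^1}^{3/2}$ on each cube gives
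\begin{equation}\label{form}
\int_{Q_k}|V||u|^2\le\frac12\int_{Q_k}|Du|^2+C\Lambda(k)^2\int_{Q_k}|u|^2.
\end{equation}
By \eqref{G}, we have on the domain of $H_0$
\begin{equation}\label{sup}
\|\phi\|_\infty\le C\tau^{-\frac34}\|\phi\|+C\tau^{\frac14}\|H_0\phi\|,\qquad0<\tau\le1.
\end{equation}
Thus $H_R=H_0+V\mathbf 1_{B_{2R}}$ is self-adjoint on this domain by the Kato--Rellich theorem, and it is the operator of the corresponding form. In particular $\CD_c\subset L^\infty$.

\begin{lemma}\label{res}
There is $c>0$ such that, for $R$ large and $\tau\le c/\log^2R$, the operator $P=(1-\tau H_R)^{-1}$ satisfies
\[
\|Pf\|+\tau^{\frac12}\|DPf\|\le C\|f\|,\qquad\|Pf-G_\tau f\|_\infty\le C\tau^{\frac14}\sqrt{\log R}\,\|f\|_\infty.
\]
It maps $L^1$ to $L^2$ and has a real symmetric kernel with $\sup_x\int|P(x,y)|\dd y\le C$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{form}. By \eqref{sup}, $P$ maps $L^2$ to $L^\infty$, so it has a kernel and, by duality, maps $L^1$ to $L^2$. For $f\in L^2\cap L^\infty$ we have $Pf-G_\tau f=\tau G_\tau(V\mathbf 1_{B_{2R}}Pf)$, which is bounded by $C\tau^{1/4}\sqrt{\log R}\,\|Pf\|_\infty$ according to \eqref{G}. For $c$ small this gives $\|Pf\|_\infty\le C\|f\|_\infty$, and the remaining claims follow.
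\end{proof}

With $\tau=1/R$, set
\[
\Pi_R=P\chi_R,\qquad E_R=2\nabla\chi_R\cdot DP+(\CL\chi_R)P.
\]
The norm of $E_R$ on $L^2$ is $O(R^{-1/2})$. Moreover $\Pi_R$ tends strongly to the identity, since $\Pi_R\phi-\phi=R^{-1}PH\phi$ for $\phi\in\CD_c$ and $R$ large. The adjoint $\Pi_R^*=\chi_RP$ maps $L^2$ to $\CD_c$, and \eqref{leib} gives
\begin{equation}\label{comm}
\langle u,H\Pi_R^*f\rangle=\langle H_R\Pi_Ru+E_R^*u,f\rangle,\qquad u,f\in L^2.
\end{equation}

\begin{proposition}\label{dom}
The operator $H$ is essentially self-adjoint on $\CD_c$, and its closure has domain $\CD^2=\{u\in L^2\cap e^{-X}\CH^1_\loc:Hu\in L^2\}$. For $u\in\CD^2$ and $b_k=\|u\|_{L^2(B(k,3))}+\|Hu\|_{L^2(B(k,3))}$, we have
\begin{equation}\label{loc}
\|Du\|_{L^2(B(k,2))}\le C\Lambda(k)b_k,\qquad\|u\|_{L^\infty(Q_k)}\le C\Lambda(k)^2b_k.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be in the domain of the adjoint $H^*$. By \eqref{comm}, $H_R\Pi_Ru=\Pi_RH^*u-E_R^*u$ tends to $H^*u$. Hence $\langle H^*u,u\rangle=\lim\langle H_R\Pi_Ru,\Pi_Ru\rangle$ is real, which proves essential self-adjointness.

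For $u\in\CD^2$, the first bound in \eqref{loc} follows from \eqref{cacc} and \eqref{form}. By \eqref{leib} it implies $\|H_0(\theta_ku)\|\le C\Lambda(k)b_k+C\Lambda(k)^{1/2}\|\theta_ku\|_\infty$. Then \eqref{sup} with $\tau=c\Lambda(k)^{-2}$ gives the second bound. The first bound also shows that $H$ is closed on $\CD^2$. Since $\CD^2$ contains $\CD_c$ and is contained in the domain of $H^*$, it is the domain of the closure.
\end{proof}

For $s\ge0$ we equip $\CD^s$ with the norm $\|(1+H^2)^{s/4}u\|$. By \eqref{loc} and \eqref{leib}, for bounded $\theta$,
\begin{equation}\label{mult}
\|\Lambda^{-1}Du\|\le C\|u\|_{\CD^2},\qquad\|H(\theta u)-\theta Hu\|\le C\big(\|\Lambda\nabla\theta\|_\infty+\|\CL\theta\|_\infty\big)\|u\|_{\CD^2}.
\end{equation}
In particular $\chi_Ru\to u$ in $\CD^2$. For $\nu>0$, \eqref{loc} and \eqref{mult} show that multiplication by $\sum\langle k\rangle^{-\nu}\theta_k$ maps each of the domains of $H$ and $H_0$ into the other. The domain of $|H_0|^{\kappa/2}$ is $e^{-X}\CH^\kappa$ for $\kappa\le1$, so interpolation gives the continuous embeddings
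\begin{equation}\label{emb}
\jx^{-\nu}e^{-X}\CH^\kappa\subset\CD^\kappa\subset e^{-X}\CH^\kappa_\loc,\qquad0\le\kappa\le1,\quad\nu>0.
\end{equation}

We end with the nonlinearity $g(z)=z\log|z|^2$ and its globally Lipschitz truncations $g_n(z)=z\log_n|z|^2$, where $\log_n=\max(-n,\min(n,\log))$. Set $\Gamma(y,z)=|y-z|^2/(|y|+|z|)$, with $\Gamma(0,0)=0$.

\begin{lemma}
For complex numbers $y$ and $z$,
\begin{align}
\big|\Im\big((g(y)-g(z))\overline{(y-z)}\big)\big|&\le2|y-z|^2,\label{g1}\\
|g(y+z)-g(y)-g(z)|&\le C\sqrt{|yz|},\label{g2}\\
\big|g(y)+g(z)-2g(\tfrac{y+z}2)\big|&\le C\,\Gamma(y,z),\label{g3}
\end{align}
and \eqref{g1} also holds for $g_n$. For $\kappa,\delta\in(0,1)$, functions $u,v$ and $M=|u|+|v|$,
\begin{equation}\label{g4}
\|g(u)-g(v)\|\le C_{\kappa,\delta}\|u-v\|^\kappa\,\|M^{1-\delta}+M^{1+\delta}\|^{1-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<|z|\le|y|$, so that $\log|y|^2-\log|z|^2\le2|y-z|/|z|$, and likewise for $\log_n$. The left side of \eqref{g1} is this difference times $|\Im(y\bar z)|\le|z||y-z|$, which gives the inequality of \cite{CH}. The same bound gives $|g(y)-g(z)|\le C|y-z|(1+|\log(|y|+|z|)|)$, and \eqref{g4} follows from Hölder's inequality. Since $g(ay)=ag(y)+ay\log|a|^2$, it is enough to prove \eqref{g2} and \eqref{g3} for $y=1$ and $|z|\le1$. There they hold because $g$ is smooth near $1$, $g(1)=0$ and $|g(z)|\le C|z|^{1/2}$.
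\end{proof}

\section{Stochastic bounds and renormalization}\label{SecN}

Let $\rho\in C_c^\infty(B_1)$ be even with integral one, $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $\xi_\eps=\xi*\rho_\eps$ for $0<\eps\le1$. Set
\[
\alpha_d=\min\big(1,2-\tfrac d2\big),
\]
and fix $F\in C_c^\infty(\R)$ with $F(r)=e^{2r}$ on $[-2,2]$. We use the following result without proof. For $d\in\{2,3\}$ it is the construction assumption of \cite{MvZ}, which is verified for white noise in Examples 3.7 and 3.8 of that paper.

\begin{proposition}\label{input}
There are constants $c_\eps$, an exponent $\delta\in(0,1)$ and smooth random fields $W_\eps^N$, $N\in\mathbb N$, with the following properties. As $\eps\to0$, $W^N_\eps$ converges in probability in $\CC^\alpha_\loc$ for every $\alpha<\alpha_d$, and
\[
Y_\eps^N=F(W^N_\eps)\big(\xi_\eps-c_\eps+\Delta W^N_\eps+|\nabla W^N_\eps|^2\big)
\]
converges in probability in $\CC^{\delta-1}_\loc$. Almost surely, the limits $W^N$ tend to zero locally uniformly as $N\to\infty$, and $\Delta W^N+\xi\in\CH^{-d/2}_\loc$ if $d\ge2$.
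\end{proposition}

For $d=1$ one takes $W_\eps^N=0$ and $c_\eps=0$. For $d=2$, $W_\eps^N$ is obtained by applying $(-\Delta)^{-1}$ to the frequencies of $\xi_\eps$ above $2^N$. For $d=3$ one first adds to $\xi_\eps$ renormalized polynomials of the noise, which converge in weighted spaces $\CC^{-1-\kappa}$ for all $\kappa>0$. The assertions on $W^N$ follow from these expressions.

\begin{lemma}\label{local}
Every sequence $\eps\to0$ has a subsequence $(\eps_n)$ such that, almost surely and on every ball, the pairs $(0,\xi_{\eps_n}-c_{\eps_n})$ are equivalent to pairs $(X_n,V_n)$ that converge in $\CC^\alpha\times L^2$ for all $\alpha<\alpha_d$. If $d\ge2$ and $(X,V)$ is equivalent to the limit, then there is no ball on which $X$ belongs to $\CH^{2-d/2}$.
\end{lemma}

\begin{proof}
Choose $(\eps_n)$ so that the convergences of Proposition \ref{input} are almost sure for all $N$. Given a ball, take a larger concentric ball $B$, and $N$ such that $W_n=W^N_{\eps_n}$ satisfies $|W_n|\le2$ on $B$ for large $n$. On $B$, write $Y^N_{\eps_n}=\nabla\cdot Z_n$ with $Z_n$ convergent in $\CC^\delta$. For a large constant $M$, the problems
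\[
\nabla\cdot\big(e^{2W_n}\nabla\psi_n+Z_n\psi_n\big)-Z_n\cdot\nabla\psi_n=Me^{2W_n}\psi_n,\qquad\psi_n-1\in\CH^1_0(B),
\]
are uniformly coercive. Their solutions converge in $\CH^1$ to the solution $\psi$ of the limit problem, and in $C^1_\loc(B)$ by \cite[Theorems 8.17 and 8.32]{GT}. Testing with the negative part gives $\psi\ge0$, and Harnack's inequality \cite[Theorem 8.20]{GT} gives $\psi>0$. The equation says that $\Delta+\xi_{\eps_n}-c_{\eps_n}-M$ annihilates $e^{W_n}\psi_n$. By Lemma \ref{equiv} we may take $X_n=-W_n-\log\psi_n$ and $V_n=M$.

If $(X,V)$ is equivalent to the limit, then $X+W^N\in\CH^1_\loc$, so $\Delta X-\xi\in\CH^{-d/2}_\loc$ for $d\ge2$. For nonzero $f\in C_c^\infty$ we have $\mathbb E\|f\xi\|^2_{\CH^{-d/2}}=\infty$. Hence $f\xi\notin\CH^{-d/2}$ almost surely, by the Gaussian zero-one law and Fernique's theorem. Countably many $f$ give the last claim.
\end{proof}

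By Lemma \ref{equiv}, the limit pairs define a single form on $\R^d$. Two sequences can be interlaced, so up to a null set the form does not depend on the sequence. Its operator $H$ is the Anderson Hamiltonian.

Fix one such sequence. We say that a distribution $\zeta$ has the pair $(X,V)$ on a ball $B$ if the pairs $(0,\zeta*\rho_{\eps_n}-c_{\eps_n})$ are equivalent on $B$ to pairs that converge in $C(\overline B)\times L^2(B)$ to a pair equivalent to $(X,V)$. This property commutes with translations and involves only the restriction of $\zeta$ to the $1$-neighbourhood of $B$. Moreover, for every real $h\in L^2$,
\begin{equation}\label{shift}
\zeta\text{ has the pair }(X,V)\quad\Longrightarrow\quad\zeta+h\text{ has the pair }(X,V+h).
\end{equation}
The events defined below in these terms are projections of Borel subsets of Polish spaces, hence measurable for the completed law of $\xi$.

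\begin{proposition}\label{adm}
Let $0<\alpha<\alpha_d$. Almost surely, $H$ is given by an admissible pair $(X,V)$, with $\|X\|_{\CC^\alpha(\R^d)}$ bounded by a deterministic constant.
\end{proposition}

\begin{proof}
Let $A_{M,r}$ be the event that $\xi$ has a pair on $B_3$ and that there is $\phi\ge0$ supported in $B_2$ with
\[
\phi\ge1\text{ on }Q_0,\qquad\|\phi\|_{\CC^\alpha}\le M,\qquad\|H\phi\|\le M(1+r).
\]
By Lemmas \ref{local} and \ref{cut}, a multiple of some $e^{-X}\theta$ has these properties with $r=0$ and a random $M$. Fix a deterministic $M$ such that $\IP(A_{M,0})\ge\frac12$. By \eqref{shift}, $A_{M,r}$ contains $A_{M,0}+\{h:\|h\|\le r\}$. Borell's isoperimetric inequality \cite{Bor} states that the $r$-neighbourhood, in the Cameron--Martin norm, of a set of probability at least $\frac12$ has probability at least $1-e^{-r^2/2}$. So $\IP(A_{M,r})\ge1-e^{-r^2/2}$.

By stationarity and the Borel--Cantelli lemma, there is almost surely such a function $\phi_k$ centred at each $k\in\Z^d$, with $\|H\phi_k\|\le C\Lambda(k)^{1/2}$. The sum $\psi=\sum\phi_k$ satisfies $\psi\ge1$ and has a deterministic bound in $\CC^\alpha$. By Lemma \ref{equiv} we may take $X=-\log\psi$ and $V=\psi^{-1}\sum H\phi_k$.
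\end{proof}

The next result bounds the distance at which the noise imitates a given potential. It is only used in Section \ref{SecL}.

\begin{proposition}\label{supp}
There are $\beta,C_0>0$ with the following property. Let $U_K$ be deterministic real functions with $\|U_K\|_{L^2(B_K)}\le K^5$ for large integers $K$. Almost surely, for all large $K$ there is $y$ with $2K\le|y|\le\exp(K^{C_0})$ such that $H$ is given on $B=B(y,K)$ by a pair $(X',V')$ with
\[
\|X'\|_{\CC^\beta(B)}\le K^{-10},\qquad\|V'-U_K(\cdot-y)\|_{L^2(B)}\le K^{-10}.
\]
\end{proposition}

\begin{proof}
We first make $X$ small, at the price of a large potential. Take the pair of Proposition \ref{adm} with $\alpha=\frac14$, and $f\in C_c^\infty$ equal to $1$ on $B_{2K}$ with $|f|,|\nabla f|\le1$. Let $\phi=Pf$, with $R=K$ and $\tau=K^{-200}$ in Lemma \ref{res}. That lemma and \eqref{G} give, on $B_{2K}$,
\[
|\phi-1|\le C\tau^{\frac18},\qquad H\phi=(\phi-1)/\tau.
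\]
The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} for $e^X\phi$ gives $\|\phi\|_{\CC^{\beta_0}(B_K)}\le C/\tau$ with a deterministic $\beta_0>0$. By interpolation, $\|\phi-1\|_{\CC^\beta(B_K)}\le C\tau^{1/16}$ for $\beta=\beta_0/20$. So for $K$ large, with probability at least $\frac12$, the pair $X'=-\log\phi$, $V'=(\phi-1)/(\tau\phi)$ represents $H$ on $B_K$ and satisfies
\[
\|X'\|_{\CC^\beta(B_K)}\le K^{-10},\qquad\|V'\|_{\CC^\beta(B_K)}\le K^{200}.
\]

For $h\in L^2(B_K)$, let $A_h$ be the event that $\xi$ has a pair on $B_K$ with $\|X'\|_{\CC^\beta}\le K^{-10}$ and $\|V'-h\|_{L^2}\le K^{-10}$. Using step functions on a grid of polynomially small mesh, one covers the ball of radius $K^{200}$ of $\CC^\beta(B_K)$ by $\exp(K^{C_1})$ balls of $L^2(B_K)$ of radius $K^{-10}$. Hence $\IP(A_h)\ge\frac12\exp(-K^{C_1})$ for some deterministic $h$ with $\|h\|\le K^{202}$. By \eqref{shift}, $A_{U_K}=A_h+(U_K-h)\mathbf 1_{B_K}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
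\[
\IP(A_{U_K})\ge\IP(A_h)^2\exp\big(-\|U_K-h\|_{L^2(B_K)}^2\big)\ge\exp(-K^{C_2}).
\]
The translates of this event by $4Kje_1$, $1\le j\le\exp(2K^{C_2})$, are independent. The probability that none occurs is summable in $K$, and the Borel--Cantelli lemma concludes.
\end{proof}

\section{The deterministic equation}\label{SecD}

In this section $H$ is given by an arbitrary admissible pair. For an interval $I\ni0$ and a source $f\in L^1_\loc(I,L^2)$, we study
\begin{equation}\label{eq}
i\partial_tu=Hu+\lambda g(u)+f.
\end{equation}

\begin{definition}
A weak solution of \eqref{eq} is a function $u\in L^\infty_\loc(I,L^2)$ such that, for all $\phi\in\CD_c$,
\[
i\frac{\dd}{\dd t}\langle u,\phi\rangle=\langle u,H\phi\rangle+\langle\lambda g(u)+f,\phi\rangle
\]
in the sense of distributions.
\end{definition}

This makes sense because $g$ is continuous from $L^2_\loc$ to $L^1_\loc$ and $\CD_c\subset L^\infty$. A weak solution has a weakly continuous representative, which we always use. For a smooth potential, these are the usual distributional solutions. In general $g(u)$ is not in $L^2$, even locally, so \eqref{g1} cannot be applied to the equation directly. The next lemma gets around this.

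\begin{lemma}\label{RW}
For $u\in L^2$, the function $\CR_R(u)=\Pi_Rg(u)-g(\Pi_Ru)$ satisfies $\|\CR_R(u)\|\le C\|u\|$, and it tends to zero in $L^2$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Note that $\Pi_Rg(u)\in L^2$, since $\chi_Rg(u)\in L^1$. For $\varphi$ bounded with compact support,
\[
\langle\CR_R(u),\varphi\rangle=\iint\Pi_R(x,y)u(y)\overline{\varphi(x)}\log\frac{|u(y)|^2}{|\varphi(x)|^2}\,\dd x\dd y-\int(\Pi_Ru)\,\overline\varphi\,\log\frac{|\Pi_Ru|^2}{|\varphi|^2}.
\]
We have $ab|\log(a^2/b^2)|\le a^2+b^2$ for $a,b>0$. With the kernel bound of Lemma \ref{res}, this gives $|\langle\CR_R(u),\varphi\rangle|\le C(\|u\|^2+\|\varphi\|^2)$. The supremum over $\|\varphi\|=\|u\|$ proves the first claim.

If $a$ is bounded with compact support, then $\Pi_Ra$ tends to $a$ in $L^2$ and is bounded in $L^1\cap L^\infty$. So $g(\Pi_Ra)\to g(a)$ by \eqref{g4}, and $\CR_R(a)\to0$. For $u=a+b$, \eqref{g2} gives
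\[
\|\CR_R(u)\|\le\|\CR_R(a)\|+C\|b\|+C\sqrt{\|a\|\|b\|},
\]
and $\|b\|$ can be taken arbitrarily small.
\end{proof}

\begin{proposition}\label{stab}
Weak solutions belong to $C(I,L^2)$, and $\|u(t)\|$ is constant if $f=0$. Two weak solutions $u,u'$ with sources $f,f'$ satisfy
\begin{equation}\label{lip}
\|u(t)-u'(t)\|\le e^{2|\lambda t|}\|u(0)-u'(0)\|+\Big|\int_0^te^{2|\lambda||t-r|}\|f(r)-f'(r)\|\,\dd r\Big|.
\end{equation}
\end{proposition}

\begin{proof}
Test the equation with the range of $\Pi_R^*$. By \eqref{comm}, $u_R=\Pi_Ru$ solves
\[
i\partial_tu_R=H_Ru_R+\lambda g(u_R)+f_R,\qquad f_R=\Pi_Rf+E_R^*u+\lambda\CR_R(u),
\]
and all the terms are in $L^1_\loc(I,L^2)$. By Lemma \ref{RW} and dominated convergence, $f_R\to f$ in this space. The symmetry of $H_R$ and \eqref{g1} give
\[
\frac12\Big|\frac{\dd}{\dd t}\|u_R-u_R'\|^2\Big|\le2|\lambda|\|u_R-u_R'\|^2+\|f_R-f_R'\|\|u_R-u_R'\|.
\]
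Gronwall's lemma and the limit $R\to\infty$ prove \eqref{lip}. In the same way, $\big|\|u(t)\|-\|u(t')\|\big|\le\big|\int_{t'}^t\|f\|\big|$. So the norm is continuous, and weak continuity becomes strong continuity.
\end{proof}

Since $g_m$ is globally Lipschitz, the equation $i\partial_tu=Hu+\lambda g_m(u)$ has a global flow on $L^2$, and data in $\CD^2$ give solutions in $C(\R,\CD^2)\cap C^1(\R,L^2)$, see \cite[Section 4.3]{CHbook}. This flow conserves the mass and satisfies \eqref{lip}, by \eqref{g1}. For operators given by admissible pairs, we say that $H_n\to H$ locally if, on every ball, they are represented by pairs $(X_n,V_n)\to(X,V)$ in $\CC^\beta\times L^2$ for some $\beta>0$. No uniformity at infinity is required.

\begin{proposition}\label{exist}
Assume that $H_n\to H$ locally, $m_n\to\infty$ and $u_0^n\to u_0$ in $L^2$. Then the solutions of $i\partial_tu_n=H_nu_n+\lambda g_{m_n}(u_n)$ with data $u_0^n$ converge in $C([-T,T],L^2)$, for every $T$, to a weak solution of \eqref{eq} with $f=0$ and datum $u_0$.
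\end{proposition}

\begin{proof}
Assume first that $\|H_nu_0^n\|+\|g(u_0^n)\|$ is bounded. Comparing $u_n$ with its time translates in \eqref{lip} bounds $\partial_tu_n$ in $L^\infty([-T,T],L^2)$. Fix a ball, convergent pairs on it, and a real test function $\theta$ supported in it. Since $|z||g_m(z)|\le1+2|z|^3$, \eqref{cacc} gives
\[
\|D_n(\theta u_n)\|^2\le C+\int\big(|V_n|+2|\lambda||u_n|\big)|\theta u_n|^2.
\]
The potential on the right is bounded in $L^2$, so this term is absorbed as in \eqref{form}. Thus $e^{X_n}u_n$ is bounded in $L^\infty([-T,T],\CH^1_\loc)$. By the theorems of Rellich and Arzelà--Ascoli, a subsequence of $u_n$ converges in $C(\R,L^2_\loc)$ to some $u\in L^\infty(\R,L^2)$.

Every $\phi\in\CD_c$ supported in the ball is of the form $e^{-X}\varphi$ with $\varphi\in\CH^1\cap L^\infty$. Testing the equation of $u_n$ with $e^{-X_n}\varphi$ and passing to the limit in the forms shows that $u$ is a weak solution. By Proposition \ref{stab}, $u$ is unique, continuous and of constant mass. Hence the whole sequence converges, no mass escapes to infinity, and the convergence holds in $C([-T,T],L^2)$.

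In the general case, let $\eta>0$. Choose a ball, convergent pairs on it, and $\varphi\in C_c^\infty$ supported in it with $\|e^{-X}\varphi-u_0\|<\eta$. Extend the $X_n$ to $\R^d$ with bounded Hölder norms, and apply Lemma \ref{cut} to the real and imaginary parts of $\varphi$. This gives uniformly Lipschitz functions $\varphi_n$, close to $\varphi$, such that $e^{-X_n}\varphi_n$ satisfies the assumption of the first case. Along a subsequence, these data converge to a function within $2\eta$ of $u_0$. Let $\eta\to0$ with a diagonal extraction. By \eqref{lip}, a subsequence of $u_n$ converges to a limit of weak solutions, which is a weak solution with datum $u_0$. The argument applies to any subsequence, and uniqueness concludes.
\end{proof}

\section{Stochastic equation on the full space}\label{SecS}

From now on $H$ is the Anderson Hamiltonian, and a solution of \eqref{S} is a weak solution of \eqref{eq} with $f=0$. Constants may depend on the noise, but the null sets do not depend on the data.

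\begin{theorem}\label{T1}
Let $d\le3$. Almost surely, for every $u_0\in L^2(\R^d)$, equation \eqref{S} has a unique solution $u\in L^\infty_\loc(\R,L^2)$ with datum $u_0$. It is continuous in $L^2$ and conserves the mass, and the flow $S_tu_0=u(t)$ satisfies
\[
\|S_tu_0-S_tu_0'\|\le e^{2|\lambda t|}\|u_0-u_0'\|.
\]
If $u_0^\eps\to u_0$ in $L^2$ in probability, the solutions of
\[
i\partial_tu_\eps=\Delta u_\eps+(\xi_\eps-c_\eps)u_\eps+\lambda u_\eps\log|u_\eps|^2,\qquad u_\eps(0)=u_0^\eps,
\]
converge to $u$ in probability in $C([-T,T],L^2)$ for every $T$.
\end{theorem}

\begin{proof}
The first part follows from Propositions \ref{adm}, \ref{stab} and \ref{exist}, the last one with $H_n=H$. The pair $(0,\xi_\eps-c_\eps)$ is almost surely admissible by Gaussian tail bounds, so $u_\eps$ is well defined. Take a subsequence as in Lemma \ref{local}, along which the data converge almost surely. By Proposition \ref{exist} for a fixed operator, there is $m_n\ge n$ such that replacing $g$ by $g_{m_n}$ changes $u_{\eps_n}$ by at most $1/n$ in $C([-n,n],L^2)$. A second application of that proposition gives $u_{\eps_n}\to u$ almost surely.
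\end{proof}

The solutions of \cite{CM} are limits of such $u_\eps$, so they coincide with ours for the same choice of $c_\eps$.

For the propagation of regularity, let $w=\ell$, or $w=\jx^\mu$ with $0<\mu<1$. In both cases $\ell\le Cw$, $|\nabla w|\le C/\Lambda$ and $w(2x)\le Cw(x)$. We set $\CD^s_w=\CD^s\cap L^2(w^{s/2})$.

\begin{theorem}\label{T2}
Let $d\le3$ and $0<s\le2$. Almost surely, for every $u_0\in\CD^s_w$, the solution belongs to $C(\R,\CD^s_w)$ and
\[
\|u(t)\|_{\CD^s_w}\le Ce^{C|t|}\|u_0\|_{\CD^s_w},
\]
with $C$ independent of $u_0$.
\end{theorem}

\begin{proof}
We begin with $s=2$ and $M=\|u_0\|>0$. In the first three steps, $u$ denotes the solution with nonlinearity $g_n$, and the constants are independent of $n$ and $u_0$. Let $T\le1$ and $N=\sup_{|t|\le T}\|u(t)\|_{\CD^2}<\infty$.

\medskip\noindent\textit{Step 1: an envelope.} For a bounded real $\theta$ with $\Lambda\nabla\theta$ bounded, we have
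\begin{equation}\label{flux}
\Big|\frac{\dd}{\dd t}\int\theta|u|^2\Big|=2|\Im\langle Hu,\theta u\rangle|\le2\int|\nabla\theta||u||Du|.
\end{equation}
Take $\theta=\min(w,j)^2$, use \eqref{mult}, and let $j\to\infty$. This gives
\begin{equation}\label{weight}
\|wu(t)\|\le\|wu_0\|+C|t|N.
\end{equation}
With $\theta=\theta_k$, we find that the numbers $a_k=\Lambda(k)^{-1}\sup_{|t|\le T}\|u(t)\|^2_{L^2(Q_k)}$ satisfy $\sum a_k\le CMN$. Define $m>0$ by
\[
m(x)^2=\sum_k\frac{a_k\Lambda(k)}{(\Lambda(k)+|x-k|)^{d+1}}.
\]
Since $\Lambda(x)\le\Lambda(k)+|x-k|$, we have
\begin{equation}\label{env}
\|m\|^2\le CMN,\qquad|\nabla\log m|\le C/\Lambda,\qquad\|u(t)\|_{L^2(Q_k)}\le C\Lambda(k)^2\inf_{Q_k}m.
\end{equation}
Set $\Phi=\sum_k\log_n(m(k)^2)\theta_k$ and $F=g_n(u)-\Phi u$. The function $\Phi$ is bounded, and \eqref{interp} and \eqref{env} give
\[
|\nabla\Phi|+|\CL\Phi|\le C/\Lambda,\qquad|F|\le F^*:=C|u|\big(1+\big|\log(|u|/m)\big|\big).
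\]

\noindent\textit{Step 2: the nonlinear term.} Fix $t$. Let $\mu_k=\|u\|_{L^2(Q_k)}$, and let $b_k\ge\mu_k$ be as in Proposition \ref{dom}. Where $|u|\le m$, we have $F^*\le Cm$. On the rest of $Q_k$, \eqref{loc} and \eqref{env} give $1\le|u|/m\le C\Lambda(k)^4b_k/\mu_k$. As $\mu_k\log(b_k/\mu_k)\le\sqrt{\mu_kb_k}$, we obtain
\begin{equation}\label{Fk}
\|F^*\|_{L^2(Q_k)}\le C\big(\|m\|_{L^2(Q_k)}+\ell(k)\mu_k+\sqrt{\mu_kb_k}\big).
\end{equation}
Summing the squares gives
\begin{equation}\label{Fsum}
\|F(t)\|\le C\big(\|\ell u(t)\|+\sqrt{MN}\big).
\end{equation}

\noindent\textit{Step 3: the time derivative.} By \eqref{leib} and \eqref{mult}, for small $h$ the function $e^{i\lambda h\Phi}u(t+h)$ solves the same equation as $u$, with a source of norm at most $C|h|N$. Its derivative at $h=0$ is $-iz(t)$, where $z=Hu+\lambda F$. Compare it with $u$ in \eqref{lip}, divide by $h$ and let $h\to0$. This gives
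\begin{equation}\label{z}
\|z(t)\|\le e^{2|\lambda t|}\big(\|z(0)\|+C|t|N\big).
\end{equation}
Together with \eqref{weight} and \eqref{Fsum}, we get
\[
N\le C\big(\|u_0\|_{\CD^2_w}+\sqrt{MN}+TN\big).
\]
Thus $N\le C\|u_0\|_{\CD^2_w}$ for a small $T$ independent of $n$ and $u_0$. We iterate this bound together with \eqref{weight}, and let $n\to\infty$ using Proposition \ref{exist}. This proves the estimate for $s=2$.

\medskip\noindent\textit{Step 4: continuity.} Now let $u$ be the solution of \eqref{S}, and $u_n$ its approximations. The function $u$ is weakly continuous in $\CD^2_w$, and by uniqueness it is enough to prove strong continuity at $t=0$. The limit of \eqref{weight} gives continuity in $L^2(w)$.

Define $m,\Phi,F,z$ from $u$ as above, with $\log$ in place of $\log_n$; here $\sum a_k<\infty$ by Fatou's lemma. Then $F(t)\to F(0)$ in $L^2$. Indeed, this holds locally by \eqref{loc} and \eqref{g4}, and the tails are uniformly small by \eqref{Fk}. The proof of \eqref{z} used only the bounds on the derivatives of the phase. So it applies to $u_n$ with the phase $\sum\log_n(m(k)^2)\theta_k$ built from this fixed $m$. The corresponding $z_n(0)$ tends to $z(0)$ in $L^2$, by domination by $F^*(0)$, and $z_n(t)$ tends to $z(t)$ as a distribution. Hence $\limsup_{t\to0}\|z(t)\|\le\|z(0)\|$. Being weakly continuous, $z$ is strongly continuous at $0$, and so is $Hu=z-\lambda F$.

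\medskip\noindent\textit{Step 5: the case $s<2$.} We use nonlinear interpolation \cite{Tar}. Let
\[
\CK(\tau,u)=\inf_\phi\big(\|u-\phi\|+\tau\|\phi\|_{\CD^2_w}\big),
\]
and let $\CK_0$ be the same functional with $\CD^2$ in place of $\CD^2_w$. For small $\tau$, choose $R$ such that $w=1/\tau$ on $\partial B_R$. Competitors of the form $\chi_R\phi$ with $\phi\in\CD^2$ give, by \eqref{mult},
\[
\CK(\tau,u)\le C\big(\CK_0(\tau,u)+\|\min(1,\tau w)u\|\big).
\]
The reverse inequality is immediate. Hence $\int_0^1\CK(\tau,u)^2\tau^{-s-1}\dd\tau$ is comparable to $\|u\|^2_{\CD^s_w}$. The Lipschitz bound in $L^2$ and the case $s=2$ give $\CK(\tau,S_tu_0)\le Ce^{C|t|}\CK(\tau,u_0)$, which proves the estimate. Continuity follows by dominated convergence, since $\CK(\tau,u(t)-u(t'))\le\|u(t)-u(t')\|$.
\end{proof}

Above the domain we use second differences in time, $\delta_h^2f=f(\cdot+h)-2f+f(\cdot-h)$. The following one-dimensional estimate is related to the theorem of Bourdaud and Meyer \cite{BM} on $f\mapsto|f|$, and to the use of $p$-variation in \cite{BLS}.

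\begin{lemma}\label{var}
For $f\in L^2(\R,\mathbb C)$ and $h>0$,
\[
\|\Gamma(f(\cdot+h),f)\|_{L^2(\R)}\le C\sum_{k\ge0}2^{-3k/2}\|\delta^2_{2^kh}f\|_{L^2(\R)}.
\]
\end{lemma}

\begin{proof}
For almost every $t$, the sequence $y_n=f(t+nh)$ is square summable. Let $p_n=y_{n+1}-y_n$, and let $[p]^2$ be the supremum of $\sum_j|p_{n_{j+1}}-p_{n_j}|^2$ over increasing sequences of integers.

Start from any $n_0$, and let $n_{j+1}$ be the first $n>n_j$ with $|p_n-p_{n_j}|\ge|p_{n_j}|/2$. It exists because $p_n\to0$. Consider the block $n_j\le n<n_{j+1}$ and set $q=p_{n_j}$. If $q\ne0$, then $|p_n|\le2|q|$ on the block, and $\Re(y_n\bar q)/|q|$ increases by at least $|q|/2$ at each step. Hence
\[
\sum_{n_j\le n<n_{j+1}}\Gamma(y_{n+1},y_n)^2\le C|q|^2\sum_{n_j\le n<n_{j+1}}\min\Big(1,\frac{|q|^2}{|y_n|^2}\Big)\le C|q|^2\le C|p_{n_{j+1}}-p_{n_j}|^2.
\]
If $q=0$, the block has one element and contributes nothing. Letting $n_0\to-\infty$ gives $\sum_n\Gamma(y_{n+1},y_n)^2\le C[p]^2$.

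Let $p^{(k)}$ be obtained by averaging $p$ on the blocks $[2^kj,2^k(j+1))$. Then $p=\sum_{k\ge0}(p^{(k)}-p^{(k+1)})$. The $k$-th term is constant on these blocks, with values $\pm2^{-k-1}\delta^2_{2^kh}f(t+2^kjh)$ for odd $j$. Therefore
\[
\Big(\sum_n\Gamma(y_{n+1},y_n)^2\Big)^{\frac12}\le C\sum_{k\ge0}2^{-k}\Sigma_k(t),\qquad\Sigma_k(t)^2=\sum_{j\in\Z}|\delta^2_{2^kh}f(t+2^kjh)|^2.
\]
Take quadratic means over $t\in[0,2^Nh]$. The left side gives $h^{-1/2}\|\Gamma(f(\cdot+h),f)\|_{L^2}$. The mean of $\Sigma_k$ is $(2^kh)^{-1/2}\|\delta^2_{2^kh}f\|_{L^2}$ for $k\le N$, and is at most $4h^{-1/2}\|f\|_{L^2}$ for all $k$. We conclude by letting $N\to\infty$.
\end{proof}

\begin{theorem}\label{T3}
Let $d\le3$, $2<s<\min(3,4-\frac d2)$ and $0<\mu<1$. Almost surely, for every $u_0\in\CD^s\cap L^2(\jx^\mu)$, the solution belongs to $C\big(\R,\CD^s\cap L^2(\jx^\mu)\big)$.
\end{theorem}

\begin{proof}
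Fix $s-2<\kappa<\alpha<\alpha_d$ and an admissible pair with $X\in\CC^\alpha$. We write $C_t$ for quantities of the form $Ce^{C|t|}$, which may depend on $u_0$. By Theorem \ref{T2}, $u$ is continuous and bounded by $C_t$ in $\CD^2\cap L^2(\jx^\mu)$.

We first relate regularity in space to regularity in time. Let $\nu=\mu/2$ and $v=\jx^\nu e^Xu$. Using \eqref{cacc} and \eqref{form} with $\theta=\jx^\nu\chi_R$, we bound $v$ by $C_t$ in $\CH^1\cap L^2(\jx^\nu)$, hence in $L^p$ for all $p$ near $2$. Applying \eqref{g4} to $v$ and its translates, with an exponent in $(\kappa,1)$, gives $\|g(v)\|_{\CH^\kappa}\le C_t$. We have
\[
g(u)=\jx^{-\nu}e^{-X}\big(g(v)-2Xv-2\nu v\log\jx\big),
\]
and $X$ is a multiplier of $\CH^\kappa$. So \eqref{emb}, with $\nu/2$ in place of $\nu$, gives $\|g(u)\|_{\CD^\kappa}\le C_t$. In particular $\|\partial_tu\|\le C_t$, and then $\|g(u(t+r))-g(u(t))\|\le C_t|r|^{1/2}$ for $|r|\le1$, by \eqref{g4}. In Duhamel's formula
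\[
u(t\pm h)=e^{\mp ihH}u(t)\mp i\lambda\int_0^he^{\mp i(h-r)H}g(u(t\pm r))\,\dd r,
\]
both integrands are thus within $C_th^{\kappa/2}$ of $g(u(t))$. Adding the two identities gives, for $0<h\le1$,
\begin{equation}\label{cos}
\big\|\delta_h^2u(t)-2(\cos(hH)-1)u(t)\big\|\le C_th^{1+\frac\kappa2}.
\end{equation}
Let $\dd\sigma=h^{-s-1}\dd h$. The right side of \eqref{cos} is in $L^2(\sigma)$ near zero. By the spectral theorem, $\|\phi\|^2+\int_0^a\|(\cos(hH)-1)\phi\|^2\dd\sigma$ is comparable to $\|\phi\|^2_{\CD^s}$ for each $a>0$. In particular $h\mapsto\|\delta_h^2u(0)\|$ is in $L^2(\sigma)$.

We now propagate this property. Let $u_\pm=u(\cdot\pm h)$. By \eqref{g3}, $(u_++u_-)/2$ solves \eqref{eq} with a source bounded pointwise by $C\Gamma(u_+,u_-)$. Comparing it with $u$ in \eqref{lip} gives
\begin{equation}\label{second}
\|\delta_h^2u(t)\|\le e^{2|\lambda t|}\|\delta_h^2u(0)\|+C\Big|\int_0^te^{2|\lambda||t-r|}\|\Gamma(u_+,u_-)(r)\|\,\dd r\Big|.
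\end{equation}
Let $\zeta(t)=1/\cosh(At)$, with $A$ much larger than $|\lambda|$ and the growth rates of the $C_t$. Set $f=\zeta u$ and
\[
\Omega(h)=\|\delta_h^2f\|_{L^2(\R^{1+d})},\qquad q(h)=\|\zeta\,\Gamma(u_+,u_-)\|_{L^2(\R^{1+d})}.
\]
Let $h\le1/A$. Then $\zeta\Gamma(u_+,u_-)\le C\Gamma(f_+,f_-)+CA^2h^2|f_-|$, and Lemma \ref{var}, applied for each $x$, gives
\[
q(h)\le C\sum_{k\ge1}2^{-3k/2}\Omega(2^kh)+C_Ah^2.
\]
The bound on $\partial_tu$ shows that $\delta_h^2f-\zeta\delta_h^2u$ has norm at most $C_Ah^2$ in $L^2(\R^{1+d})$. Also $\zeta(t)\le2e^{-A|t-r|}\zeta(r)$ for $r$ between $0$ and $t$. Hence \eqref{second} and Young's inequality give
\[
\Omega(h)\le C\|\delta_h^2u(0)\|+\frac CAq(h)+C_Ah^2.
\]
In the last two displays, $C$ does not depend on $A$.

The function $\Omega$ is bounded, so its norm in $L^2((h_0,\infty),\sigma)$ is finite for $h_0>0$. The norm of $\Omega(2^k\cdot)$ is at most $2^{ks/2}$ times this norm. Since $s<3$, the sum is absorbed for $A$ large. Letting $h_0\to0$, we find that $\Omega$, and then $q$, are in $L^2((0,1/A),\sigma)$. For $|t|\le T$, \eqref{cos} and \eqref{second} give
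\[
\|(\cos(hH)-1)u(t)\|\le C_T\big(\|\delta_h^2u(0)\|+q(h)+h^{1+\frac\kappa2}\big).
\]
This majorant is independent of $t$ and lies in $L^2((0,1/A),\sigma)$. Dominated convergence gives $u\in C(\R,\CD^s)$.
\end{proof}

\begin{remark}
There are many such data. For $\phi\in\CD_c$ and $\zeta\in C_c^\infty(\R)$, the function $\int\zeta(t)e^{-itH}\phi\,\dd t$ is in every $\CD^s$. It is also in $L^2(\jx^\mu)$, by \eqref{weight} for the linear flow. These functions are dense in $L^2$.
\end{remark}

\section{Loss of regularity}\label{SecL}

We first show that the weight $\ell^{s/2}$ of Theorem \ref{T2} is optimal. The next lemma provides approximate solutions that start near the energy zero and travel through the spectrum of $H$.

\begin{lemma}\label{wave}
Let $T\ge1$ be an integer and $\omega=\log(K/4)/(4T+4)$. Almost surely, for all large integers $K$ there is a weak solution $\phi:[-T,T]\to\CD_c$ of \eqref{eq}, with a source $f$, such that
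\[
\|f(t)\|=o(1),\qquad\|\phi(t)\|=1+o(1),\qquad\|(H-2\lambda d\omega t)\phi(t)\|\le C_T,
\]
uniformly in $t$ as $K\to\infty$. On the support of $\phi(t)$, we have $|x|\ge K$ and $\ell(x)\le C_T\omega$.
\end{lemma}

\begin{proof}
We first treat the model potential $U=\omega^2|x|^2$. Let $r=\log|x|/(2\omega)$ and $\gamma^2=1/(2\omega|\mathbb S^{d-1}|)$. The map
\[
\mathcal IA=\gamma|x|^{-d/2}e^{-i\omega|x|^2/2}A(r)
\]
is an isometry from $L^2(\R)$ into $L^2(\R^d)$, and a direct computation gives
\begin{equation}\label{conj}
(\Delta+U)\mathcal IA=\mathcal I(-i\partial_rA)+\gamma e^{-i\omega|x|^2/2}\Delta\big(|x|^{-d/2}A(r)\big).
\end{equation}
Let $a$ be the multiple of $\exp\big(-1/((r-T-1)(T+2-r))\big)\mathbf 1_{(T+1,T+2)}(r)$ that has norm one. The smooth function
\[
A(t,r)=a(r-t)\exp\Big(i\lambda d\omega(2rt-t^2)-i\lambda t\log\big(\gamma^2a(r-t)^2\big)\Big)
\]
satisfies
\[
i\partial_tA=-i\partial_rA+\lambda\big(\log|\gamma A|^2-2d\omega r\big)A,\qquad\|(-i\partial_r-2\lambda d\omega t)A\|_{L^2(\R)}\le C_T.
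\]
Set $\psi=\mathcal IA$, so that $\log|\psi|^2=\log|\gamma A|^2-2d\omega r$. For $|t|\le T$, $\psi$ is supported in $e^{2\omega}\le|x|\le K/4$. The functions $\omega^{-j}\partial_r^jA$ are bounded, so the last term of \eqref{conj} has norm $O(e^{-4\omega})$. Hence, for $K$ large,
\begin{equation}\label{model}
\|i\partial_t\psi-(\Delta+U)\psi-\lambda g(\psi)\|=o(1),\qquad\|(\Delta+U-2\lambda d\omega t)\psi\|\le C_T,
\end{equation}
and $\|\psi\|_{\CH^2}+\|\partial_t\psi\|_{\CH^2}+\|U\|_{L^\infty(B_K)}\le K^3$.

We now transfer $\psi$ to the ball $B(y,K)$ given by Proposition \ref{supp} for $U_K=U$. On this ball $|x|\ge K$ and $\ell\le C\log K\le C_T\omega$. Take $y$ as the origin, and extend $X'$ to $\R^d$ with $\|X'\|_{\CC^\beta}\le CK^{-10}$. Let $\CL'$ and $\chi=\chi_{K/3}$ be associated with $X'$. For $\varphi\in\CH^2$ supported in $|x|\le K/4$, define
\[
J\varphi=e^{-X'}\chi v,\qquad v=(1-\CL')^{-1}\big(e^{2X'}(1-\Delta)\varphi\big).
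\]
With $b=e^{-2X'}$, we have
\begin{gather*}
b(v-\varphi)-\nabla\cdot\big(b\nabla(v-\varphi)\big)=(1-b)\varphi-\nabla\cdot\big((1-b)\nabla\varphi\big),\\
\CL'v-\Delta\varphi=v-\varphi+(1-b^{-1})(1-\Delta)\varphi.
\end{gather*}
Therefore $\|v-\varphi\|_{\CH^1}+\|\CL'v-\Delta\varphi\|\le CK^{-10}\|\varphi\|_{\CH^2}$. Also $\|v\|_\infty\le C\|\varphi\|_{\CH^2}$ by \eqref{G}. As $\chi=1$ near the support of $\varphi$, \eqref{leib} shows that $J\varphi\in\CD_c$ and
\[
\|J\varphi-\varphi\|\le CK^{-10}\|\varphi\|_{\CH^2},\qquad\|HJ\varphi-(\Delta+U)\varphi\|\le CK^{-7}\|\varphi\|_{\CH^2}.
\]
For the potential we used $V'J\varphi-U\varphi=(V'-U)J\varphi+U(J\varphi-\varphi)$.

Take $\phi=J\psi$, so that $\partial_t\phi=J\partial_t\psi$. Replacing $\psi$ by $\phi$ and $\Delta+U$ by $H$ changes the linear terms of \eqref{model} by $O(K^{-4})$. The function $|\phi|+|\psi|$ is $O(1)$ in $L^2$, $O(K^{3/2})$ in $L^1$ and $O(K^3)$ in $L^\infty$. So \eqref{g4} with $\kappa=\delta=\frac12$ gives $\|g(\phi)-g(\psi)\|\le CK^{-7/2}K^{3/4}$, which finishes the proof.
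\end{proof}

\begin{theorem}\label{T4}
Let $d\le3$. Almost surely, the following holds for every $0<s\le2$ and every continuous weight $\varpi\ge1$ with $\varpi=o(\ell^{s/2})$ at infinity. For $u_0$ in a dense $G_\delta$ subset of $\CD^2\cap L^2(\varpi)$, the solution satisfies $u(t)\notin\CD^s$ for all $t\neq0$. In particular the flow preserves none of the spaces $\CD^s$, $0<s\le2$.
\end{theorem}

\begin{proof}
Let $\mathcal E=\CD^2\cap L^2(\varpi)$. For integers $T\ge1$, the set
\[
\mathcal F_T=\big\{u_0\in\mathcal E:\ \|S_tu_0\|_{\CD^s}\le T\text{ for some }t\text{ with }1/T\le|t|\le T\big\}
\]
is closed, because the flow is jointly continuous in $L^2$ and the norm of $\CD^s$ is lower semicontinuous. The space $\CD_c$ is dense in $\mathcal E$, as $\chi_Ru\to u$. By Baire's theorem, it is enough to approximate each $u_0\in\CD_c$ by data outside $\mathcal F_T$.

Let $u(t)=S_tu_0$. Theorem \ref{T2} with $w=\jx^{1/2}$ gives $\|u(t)\|_{L^2(|x|\ge K)}\le CK^{-1/2}$ for $|t|\le T$. Take $\phi$ from Lemma \ref{wave}, and $\sigma=M\omega^{-s/2}$ with $M$ a constant to be chosen. Since $\|H\phi(0)\|\le C_T$ and $\varpi=o(\omega^{s/2})$ on the support of $\phi(0)$, the data $\tilde u_0=u_0+\sigma\phi(0)$ tend to $u_0$ in $\mathcal E$ as $K\to\infty$.

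The function $\phi^\sigma=\sigma e^{-i\lambda t\log\sigma^2}\phi$ solves \eqref{eq} with a source of norm $o(\sigma)$. By \eqref{g2}, $u+\phi^\sigma$ solves it with a source of norm
\[
o(\sigma)+O\big(\sigma^{1/2}K^{-1/4}\big)=o(\sigma).
\]
Then \eqref{lip} gives $\|S_t\tilde u_0-u(t)-\phi^\sigma(t)\|=o(\sigma)$. Hence $|\langle S_t\tilde u_0,\phi(t)\rangle|\ge\sigma/2$ for all $|t|\le T$ when $K$ is large.

For $1/T\le|t|\le T$, the last estimate of Lemma \ref{wave} gives $\|(1+H^2)^{-1/2}\phi(t)\|\le C_T/\omega$. By interpolation, $\|(1+H^2)^{-s/4}\phi(t)\|\le C_T\omega^{-s/2}$. It follows that
\[
\|S_t\tilde u_0\|_{\CD^s}\ge\frac{\sigma\omega^{s/2}}{2C_T}=\frac M{2C_T}.
\]
With $M>2TC_T$, we get $\tilde u_0\notin\mathcal F_T$ for all large $K$.
\end{proof}

The second obstruction is local, and no decay assumption removes it. It comes from the term $Xv$ that the logarithm produces under the exponential transform.

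\begin{theorem}\label{T5}
Let $d\in\{2,3\}$. Almost surely, no nonzero solution of \eqref{S} satisfies $u(t)\in\CD^{4-d/2}$ for all $t$ in an interval of positive length.
\end{theorem}

\begin{proof}
Let $\gamma=2-\frac d2\le1$, and assume that $u$ is such a solution. By Baire's theorem, $u$ is bounded in $\CD^{2+\gamma}$ on a smaller open interval $I$. Fix an admissible pair and let $v=e^Xu$. By \eqref{loc}, $v(t)$ is bounded in $\CH^1_\loc\cap L^\infty_\loc$, and $\CL v(t)$ is bounded in $L^2_\loc$.

We claim that $g(v(t))$ is bounded in $\CH^1_\loc$. Let $y$ be the real or imaginary part of $\chi_Rv(t)$, and let $0<\delta<1$. Testing $\CL y$ against $e^{-2X}y(\delta+y^2)^{-1/4}$ gives
\[
\int\frac{|\nabla y|^2}{(\delta+y^2)^{1/4}}\le C\int|\CL y||y|^{\frac12}\le C_R.
\]
So $v\log(\delta+|v|^2)$ is bounded in $\CH^1(B_R)$ uniformly in $\delta$, and the claim follows.

Choose $\zeta\in C_c^\infty(I)$ such that $v_\zeta=\int\zeta v\,\dd t$ is not zero. The equation and \eqref{emb} give
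\[
\lambda\int\zeta g(u)\,\dd t=-\int(i\zeta'u+\zeta Hu)\,\dd t\in\CD^\gamma\subset e^{-X}\CH^\gamma_\loc.
\]
Since $e^Xg(u)=g(v)-2Xv$, the claim implies $Xv_\zeta\in\CH^\gamma_\loc$. The function $v_\zeta$ is continuous by \cite[Theorem 8.24]{GT}, so $1/v_\zeta\in\CH^1\cap L^\infty$ on some ball. As $\CH^\gamma\cap L^\infty$ is an algebra, $X$ belongs to $\CH^\gamma$ on this ball. This contradicts Lemma \ref{local}.
\end{proof}

\end{document}
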